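\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lem}[1]{\item[\textup{(Lemma~\ref{#1})}]}

\title{Two Measures of Dependence via Power Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of the two theorems in which Lapidoth and Pfister collect the properties of their R\'enyi measures of dependence. Both measures are expressed through the maximum of a power mean over product distributions. For the first measure, continuity, additivity, data processing, and convexity then follow with no case distinction on the order. The dual formula is obtained without a minimax theorem, because an optimal pair of distributions is the pair of marginals of its own tilted distribution. All orders, including $0$, $1$, and $\infty$, and all supports are covered.
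\end{abstract}

\section{Introduction}

Mutual information is the least relative entropy between a joint distribution and a product distribution. Replacing the relative entropy by the R\'enyi divergence $D_\alpha$ or by the relative $\alpha$-entropy $\Delta_\alpha$ leads to two families of dependence measures. For random variables $X$ and $Y$ with a joint probability mass function (PMF) $P_{XY}$ on a finite set $\cX\times\cY$, and for $\alpha\in[0,\infty]$, they are
\begin{align}
J_\alpha(X;Y)&\triangleq\min_{Q_X,Q_Y}D_\alpha(P_{XY}\|Q_XQ_Y),\label{eq:J}\\
K_\alpha(X;Y)&\triangleq\min_{Q_X,Q_Y}\Delta_\alpha(P_{XY}\|Q_XQ_Y),\label{eq:K}
\end{align}
where $Q_X$ and $Q_Y$ range over the PMFs on $\cX$ and $\cY$. The first arises in testing against independence \cite{TH}, and the second in distributed task encoding \cite{BLP}.

The main theorem of Lapidoth and Pfister \cite[Theorem~1]{LP} lists twenty properties of $J_\alpha$, and its companion \cite[Theorem~2]{LP} lists sixteen of $K_\alpha$. We reprove both in full. The simplification comes from two observations.

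The first is that $2^{-D_\alpha(P\|Q)}$ is the power mean of $Q/P$ with exponent $1-\alpha$, and that the relevant properties of this mean do not depend on the sign of the exponent. In \cite{LP}, continuity in $\alpha$ is proved separately at $0$, at $1$, at $\infty$, and elsewhere, and similar estimates are then made for $K_\alpha$. Here one compactness argument does all of this (Lemma~\ref{l:cont}). Convexity, which there takes two chains of inequalities and a limit, is read off from one formula (Lemma~\ref{l:convex}). Additivity and data processing both follow by computing a mean in two stages (Lemmas~\ref{l:dpi} and~\ref{l:add}).

The second is that, if $(Q_X,Q_Y)$ is optimal in \eqref{eq:J}, then the PMF proportional to $P_{XY}^\alpha(Q_XQ_Y)^{1-\alpha}$ has marginals $Q_X$ and $Q_Y$. This PMF solves the dual problem explicitly, so Ky Fan's minimax theorem, which is used in \cite{LP}, is not needed (Lemma~\ref{l:dual}). The same fact shortens the proof of uniqueness, and the dual formula gives the cardinality bound in one line.

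Section~\ref{s:related} discusses earlier work, and Section~\ref{s:prelim} sets up the power means and three elementary identities. The theorems are stated in Section~\ref{s:thms} and proved in Section~\ref{s:proofs}.

\section{Related Work}\label{s:related}

We know of no proof of the complete theorems other than the one in \cite{LP}. Tomamichel and Hayashi \cite{TH}, who introduced $J_\alpha$ independently, obtained some of its properties for $\alpha>\frac12$. Several properties also follow from quantum generalizations. Cheng and Gao \cite{CG} prove convexity, a fixed-point property, and additivity for the sandwiched divergence with $\alpha\in(1,\infty)$. Burri \cite{Burri} derives uniqueness from joint convexity for the Petz divergence, and obtains additivity from a fixed-point property (Petz, $\alpha\in[\frac12,2]$) and from Sion's minimax theorem (sandwiched, $\alpha\ge\frac23$). Kamatsuka, Kazama, and Yoshida \cite{KKY} quote the dual formula from \cite{LP} and derive further variational formulas, as well as algorithms that alternate between tilting and marginalizing.

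The tools below are not new; our contribution is the shorter route that they provide when combined. The view of $D_\alpha$ as a mean goes back to R\'enyi \cite{Renyi}, and power means are applied to $K_\alpha$ in \cite[Lemma~24]{LP}. Monotonicity in the order is combined with compactness by Mosonyi and Hiai \cite[Corollary~A.2]{MH}. Proposition~\ref{p:sibson} is Sibson's identity \cite{Sibson,Csiszar}, in the form of \cite[Proposition~9]{LP}. Proposition~\ref{p:tilt} rests on the identity behind the variational formula for $D_\alpha$ in \cite{Shayevitz} and \cite[Theorem~30]{vEH}. Proposition~\ref{p:escort} is from \cite{Sundaresan,LP}. The closest model for our treatment of the dual formula is the description of the Augustin mean as a fixed point of tilting followed by marginalization; see Nakibo\u{g}lu \cite{Nakiboglu}.

Where the arguments of \cite{LP} are already direct, we keep their ideas. This applies to the special orders, the choice of $Q_Z$ in Lemma~\ref{l:dpi}, the conditioning in Lemma~\ref{l:add}, the fixed-point equations, the use of strict concavity and of a dual optimizer in Lemma~\ref{l:unique}, Lemmas~\ref{l:concave}--\ref{l:ktransfer}, and the distributions in Lemma~\ref{l:kex} other than the one for data processing. All of these are proved below, and no result of \cite{LP} is assumed.

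\section{Preliminaries}\label{s:prelim}

Logarithms are to base two. We set $\log0=-\infty$, $0/0=0$, $0\cdot\infty=0$, and $p/0=0^{-p}=\infty$ for $p>0$. The notation $R\ll P$ means $\supp(R)\subseteq\supp(P)$. Basic facts about the entropy $H$, the relative entropy $D$, and the mutual information $I$ \cite[Chapter~2]{CT} are used freely.

For $\alpha\in(0,1)\cup(1,\infty)$, with $a$ ranging over $\supp(P)$,
\begin{align}
H_\alpha(P)&\triangleq\frac1{1-\alpha}\log\sum_aP(a)^\alpha,\\
D_\alpha(P\|Q)&\triangleq\frac1{\alpha-1}\log\sum_aP(a)^\alpha Q(a)^{1-\alpha},\label{eq:D}\\
\Delta_\alpha(P\|Q)&\triangleq\frac\alpha{1-\alpha}\log\sum_aP(a)Q(a)^{\alpha-1}+(1-\alpha)H_\alpha(Q)-H_\alpha(P).\label{eq:Delta}
\end{align}
When $Q\ll P$, \eqref{eq:D} is also used for negative orders. At order one, $H_1=H$ and $D_1=\Delta_1=D$. At the endpoints,
\begin{align*}
H_0(P)&\triangleq\log|\supp(P)|,&H_\infty(P)&\triangleq-\log\max_aP(a),\\
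D_0(P\|Q)&\triangleq-\log\sum_aQ(a),&D_\infty(P\|Q)&\triangleq\log\max_a\frac{P(a)}{Q(a)}.
\end{align*}
Furthermore, $\Delta_0(P\|Q)$ is $H_0(Q)-H_0(P)$ if $P\ll Q$ and is $\infty$ otherwise, and $\Delta_\infty(P\|Q)\triangleq\log(\max_aP(a)/m)$, where $m$ is the average of $P$ over the points at which $Q$ is largest. The R\'enyi entropy $H_\alpha$ is continuous in $\alpha\in[0,\infty]$ \cite{Csiszar}.

Let $U\ge0$ be a random variable on a finite probability space all of whose points have positive probability. Its power mean with exponent $t\in[-\infty,1]$ is
\begin{equation}
M_t[U]\triangleq(\E[U^t])^{1/t}\quad(t\ne0,-\infty),\qquad M_0[U]\triangleq2^{\E[\log U]},\qquad M_{-\infty}[U]\triangleq\min U.
\end{equation}
In particular, $M_t[U]=0$ if $t\le0$ and $U$ has a zero. The same mean under the conditional law given a random variable $A$ is written $M_t[U|A]$.

\begin{Proposition}\label{p:mean}
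For $t\in[-\infty,1]$:
\begin{enumerate}[label=(\roman*)]
\item $M_t[U]$ is continuous and nondecreasing in $t$. If $M_t[U]=M_1[U]$ for some $t<1$, then $U$ is constant.
\item $M_t[U]$ is continuous, nondecreasing, positively homogeneous, and concave in $U$.
\item $M_t[U]=M_t\bigl[M_t[U|A]\bigr]$.
\item $M_t[U]$ is jointly continuous in $(t,U)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part~(i) consists of the power-mean inequality and the classical limits at $0$ and $-\infty$, and the concavity in Part~(ii) is Minkowski's inequality for exponents at most one \cite[Chapter~II]{HLP}. The rest of Part~(ii) and Part~(iii) are immediate from the definition. For Part~(iv), let $(t_n,U_n)\to(t,U)$, and let $[r,s]$ be a neighborhood of $t$ in $[-\infty,1]$. Eventually $M_r[U_n]\le M_{t_n}[U_n]\le M_s[U_n]$. Let $n\to\infty$, and then shrink $[r,s]$ to $t$.
\end{proof}

With the mean taken on $\supp(P)$ under $P$, the four definitions of the R\'enyi divergence become one:
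\begin{equation}
D_\alpha(P\|Q)=-\log M_{1-\alpha}[Q/P],\qquad\alpha\in[0,\infty].\label{eq:DM}
\end{equation}
Since $M_1[Q/P]\le1$, Proposition~\ref{p:mean}(i) shows that $D_\alpha(P\|Q)\ge0$, and that for $\alpha>0$ equality holds exactly when $Q=P$.

From now on, $P\triangleq P_{XY}$ and $\cS\triangleq\supp(P)$. The set of product PMFs on $\cX\times\cY$ is $\cQ$. We identify $Q=Q_XQ_Y\in\cQ$ with the pair $(Q_X,Q_Y)$, and convex combinations in $\cQ$ are always taken on pairs. The letter $R$ denotes an arbitrary PMF on $\cX\times\cY$, with marginals $R_X$ and $R_Y$ and mutual information $I(R)\triangleq D(R\|R_XR_Y)$. Splitting the logarithm gives
\begin{equation}
D(R\|Q)=I(R)+D(R_X\|Q_X)+D(R_Y\|Q_Y).\label{eq:chain}
\end{equation}

For $\alpha\in(0,\infty]$, let $\phi_\alpha(Q_X)\triangleq\min_{Q_Y}D_\alpha(P\|Q_XQ_Y)$. For $\alpha\in(0,1)\cup(1,\infty]$, let $\kappa\triangleq\frac\alpha{\alpha-1}$, with $\kappa\triangleq1$ if $\alpha=\infty$, and let
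\begin{align}
\psi_\alpha(R)&\triangleq I(R)-\kappa D(R\|P),\\
g_{Q_X}(y)&\triangleq\begin{cases}\bigl[\sum_xP(x,y)^\alpha Q_X(x)^{1-\alpha}\bigr]^{1/\alpha}&\text{if $\alpha<\infty$,}\\ \max_xP(x,y)/Q_X(x)&\text{if $\alpha=\infty$.}\end{cases}
\end{align}
The function $g_{Q_Y}$ on $\cX$ is defined by exchanging the roles of $x$ and $y$.

\begin{Proposition}\label{p:sibson}
For $\alpha\in(0,1)\cup(1,\infty]$,
\begin{equation}
\phi_\alpha(Q_X)=\kappa\log\sum_yg_{Q_X}(y).\label{eq:phi}
\end{equation}
When this is finite, the only minimizing $Q_Y$ is the PMF proportional to $g_{Q_X}$.
\end{Proposition}

\begin{proof}
Write $g=g_{Q_X}$ and $N=\sum_yg(y)$. Summing or maximizing over $x$ first, we see that $D_\alpha(P\|Q)$ is $\frac1{\alpha-1}\log\sum_yg(y)^\alpha Q_Y(y)^{1-\alpha}$ for finite $\alpha$, and $\log\max_yg(y)/Q_Y(y)$ for $\alpha=\infty$. If $0<N<\infty$, this equals $\kappa\log N+D_\alpha(g/N\|Q_Y)$, which proves both claims. Otherwise, either $N=0$ and $\alpha<1$, or $N=\infty$ and $\alpha>1$, and both sides of \eqref{eq:phi} are $+\infty$.
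\end{proof}

\begin{Proposition}\label{p:tilt}
Let $\alpha\in(0,1)\cup(1,\infty)$, and let $Q\in\cQ$ satisfy $D_\alpha(P\|Q)<\infty$. Define the tilted PMF
\begin{equation}
T_Q\triangleq2^{(1-\alpha)D_\alpha(P\|Q)}\,P^\alpha Q^{1-\alpha},
\end{equation}
which vanishes outside $\cS$. Then, for every $R\ll P$,
\begin{equation}
\psi_\alpha(R)+D(R_X\|Q_X)+D(R_Y\|Q_Y)=D_\alpha(P\|Q)+\frac1{1-\alpha}D(R\|T_Q).\label{eq:tilt}
\end{equation}
\end{Proposition}

\begin{proof}
If $R\ll Q$, then expanding $\log(R/T_Q)$ gives
\[
D(R\|T_Q)=\alpha D(R\|P)+(1-\alpha)D(R\|Q)-(1-\alpha)D_\alpha(P\|Q).
\]
Divide by $1-\alpha$ and apply \eqref{eq:chain}. If $R\not\ll Q$, then $Q$ has a zero in $\cS$, so $\alpha<1$ and both sides of \eqref{eq:tilt} are $+\infty$.
\end{proof}

The last identity is needed only for $K_\alpha$. Given $\alpha\in(0,\infty)$, a tilde over a PMF denotes its normalized $\alpha$-th power, and $(\widetilde X,\widetilde Y)$ has PMF $\widetilde P$.

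\begin{Proposition}\label{p:escort}
For $\alpha\in(0,\infty)$,
\begin{equation}
K_\alpha(X;Y)=J_{1/\alpha}(\widetilde X;\widetilde Y)=\min_{Q\in\cQ}\bigl(-\log M_{1-1/\alpha}[Q]\bigr)-H_\alpha(X,Y),\label{eq:escort}
\end{equation}
where the mean is under $P$. The map $Q\mapsto\widetilde Q$ is a bijection from the minimizers for $K_\alpha(X;Y)$ to those for $J_{1/\alpha}(\widetilde X;\widetilde Y)$.
\end{Proposition}

\begin{proof}
Substitution in \eqref{eq:D} and \eqref{eq:Delta} shows that $\Delta_\alpha(P\|Q)$ and $D_{1/\alpha}(\widetilde P\|\widetilde Q)$ both equal $-\log M_{1-1/\alpha}[\widetilde Q]-H_\alpha(P)$; for $\alpha=1$ all three are $D(P\|Q)$. The map $Q\mapsto\widetilde Q$ preserves products and is inverted by the normalized $(1/\alpha)$-th power, so it permutes $\cQ$. The minima exist by Proposition~\ref{p:mean}(ii), since $\cQ$ is compact.
\end{proof}

\section{The Two Measures}\label{s:thms}

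Theorems~\ref{t:J} and~\ref{t:K} are Theorems~1 and~2 of \cite{LP}. Each item is labeled with the lemma of Section~\ref{s:proofs} that proves it. We make one correction. The condition for $J_\alpha(X;Y)=\log|\cX|$ requires $|\cX|\ge2$, which is left implicit in \cite{LP}; if $|\cX|=1$, both sides vanish at every order.

\begin{Theorem}\label{t:J}
All random variables take values in finite sets, and $\alpha\in[0,\infty]$ unless it is restricted.
\begin{itemize}[leftmargin=24mm]
\lem{l:cont} The minimum in \eqref{eq:J} is attained and finite.
\end{itemize}
Properties in common with the mutual information:
\begin{itemize}[leftmargin=24mm]
\lem{l:basic} $J_\alpha(X;Y)=J_\alpha(Y;X)\ge0$. For $\alpha>0$, the value is zero exactly when $X$ and $Y$ are independent.
\lem{l:dpi} $J_\alpha(X;Z)\le J_\alpha(X;Y)$ for every Markov chain $X-Y-Z$.
\lem{l:add} For independent pairs $(X_1,Y_1)$ and $(X_2,Y_2)$,
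\begin{equation}
J_\alpha(X_1,X_2;Y_1,Y_2)=J_\alpha(X_1;Y_1)+J_\alpha(X_2;Y_2).\label{eq:add}
\end{equation}
\lem{l:card} $J_\alpha(X;Y)\le\log|\cX|$. For $|\cX|\ge2$, equality holds exactly when $\alpha\ge\frac12$, $X$ is uniform on $\cX$, and $H(X|Y)=0$.
\lem{l:concave} For $\alpha\ge1$ and fixed $P_{Y|X}$, the map $P_X\mapsto J_\alpha(X;Y)$ is concave.
\end{itemize}
Dependence on the order, and special cases:
\begin{itemize}[leftmargin=24mm]
\lem{l:basic} $J_0(X;Y)=0$, $J_{1/2}(X;Y)=-2\log\sigma_1(\mathsf A)$, and $J_1(X;Y)=I(X;Y)$. Here $\mathsf A$ is the matrix $(\sqrt{P(x,y)})_{x,y}$, with rows and columns in any order, and $\sigma_1$ is the largest singular value.
\lem{l:dual} On $(0,\infty)$, the map $\alpha\mapsto(1-\alpha)J_\alpha(X;Y)$ is concave and is given by
\begin{equation}
(1-\alpha)J_\alpha(X;Y)=\min_R\bigl[(1-\alpha)I(R)+\alpha D(R\|P)\bigr].\label{eq:var}
\end{equation}
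\lem{l:cont} On $[0,\infty]$, the map $\alpha\mapsto J_\alpha(X;Y)$ is nondecreasing and continuous.
\lem{l:self} When $X=Y$ almost surely,
\begin{equation}
J_\alpha(X;Y)=\begin{cases}\frac\alpha{1-\alpha}H_\infty(X)&\text{if $0\le\alpha\le\frac12$,}\\ H_{\alpha/(2\alpha-1)}(X)&\text{if $\frac12<\alpha<\infty$,}\\ H_{1/2}(X)&\text{if $\alpha=\infty$.}\end{cases}\label{eq:self}
\end{equation}
\end{itemize}
The minimization problem:
\begin{itemize}[leftmargin=24mm]
\lem{l:convex} For $\alpha\ge\frac12$, $D_\alpha(P\|Q_XQ_Y)$ is jointly convex in $(Q_X,Q_Y)$, and $\phi_\alpha$ is convex.
\lem{l:fix} Let $\alpha>0$, and let $(Q_X,Q_Y)$ be a minimizer. If $\alpha=1$, it is $(P_X,P_Y)$. Otherwise, for some $c,d\in(0,\infty)$,
\begin{equation}
Q_X=c\,g_{Q_Y},\qquad Q_Y=d\,g_{Q_X}.\label{eq:fix}
\end{equation}
In either case, $Q_X\ll P_X$ and $Q_Y\ll P_Y$.
\lem{l:unique} For $\alpha>\frac12$, there is only one minimizer.
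\lem{l:ex} Joint convexity can fail at every $\alpha\in[0,\frac12)$, convexity of $\phi_\alpha$ at every $\alpha\in(0,\frac12)$, and uniqueness at every $\alpha\in[0,\frac12]$.
\end{itemize}
Other expressions:
\begin{itemize}[leftmargin=24mm]
\lem{l:fix} For $\alpha>0$, $J_\alpha(X;Y)=\min_{Q_X}\phi_\alpha(Q_X)$, where $\phi_1(Q_X)=D(P\|Q_XP_Y)$ and $\phi_\alpha$ is given by \eqref{eq:phi} for $\alpha\ne1$.
\lem{l:dual} The function $\psi_\alpha$ is concave for $\alpha\in(1,\infty]$, and
\begin{equation}
J_\alpha(X;Y)=\begin{cases}\min_R\psi_\alpha(R)&\text{if $\alpha\in(0,1)$,}\\ \max_R\psi_\alpha(R)&\text{if $\alpha\in(1,\infty]$.}\end{cases}\label{eq:dual}
\end{equation}
\lem{l:unique} For $\alpha\in(1,\infty]$, a PMF $R$ attains this maximum exactly when $\psi_\alpha(R)=D_\alpha(P\|R_XR_Y)$.
\lem{l:gallager} For $\alpha\in(0,1)\cup(1,\infty)$,
\begin{equation}
J_\alpha(X;Y)=\min_{R_X\ll P_X}\frac1{\alpha-1}\Bigl[D_\kappa(P_X\|R_X)-\alpha E_0\bigl(\tfrac{1-\alpha}\alpha,R_X\bigr)\Bigr],\label{eq:gallager}
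\end{equation}
with Gallager's function $E_0(\rho,R_X)\triangleq-\log\sum_y\bigl[\sum_xR_X(x)P(y|x)^{\frac1{1+\rho}}\bigr]^{1+\rho}$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{t:K}
The conventions of Theorem~\ref{t:J} apply.
\begin{itemize}[leftmargin=24mm]
\lem{l:ktransfer} The minimum in \eqref{eq:K} is attained. The measure $K_\alpha$ is symmetric, is additive in the sense of \eqref{eq:add}, and satisfies $0\le K_\alpha(X;Y)\le\log|\cX|$. For $\alpha\in(0,\infty)$, it is zero exactly when $X$ and $Y$ are independent. For $\alpha\in(0,2)$, there is only one minimizer.
\end{itemize}
Special cases:
\begin{itemize}[leftmargin=24mm]
\lem{l:ktransfer} $K_1(X;Y)=I(X;Y)$, $K_\infty(X;Y)=0$, and, with $\mathsf B\triangleq(P(x,y))_{x,y}$,
\begin{align}
K_0(X;Y)&=\log|\supp(P_XP_Y)|-\log|\cS|,\label{eq:kzero}\\
K_2(X;Y)&=-2\log\sigma_1(\mathsf B)-H_2(X,Y).\label{eq:ktwo}
\end{align}
When $X=Y$ almost surely,
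\begin{equation}
K_\alpha(X;Y)=\begin{cases}2H_{\alpha/(2-\alpha)}(X)-H_\alpha(X)&\text{if $0\le\alpha<2$,}\\ \frac\alpha{\alpha-1}H_\infty(X)-H_\alpha(X)&\text{if $2\le\alpha<\infty$,}\\ 0&\text{if $\alpha=\infty$.}\end{cases}\label{eq:kself}
\end{equation}
\end{itemize}
Dependence on the order:
\begin{itemize}[leftmargin=24mm]
\lem{l:korder} The sum $K_\alpha(X;Y)+H_\alpha(X,Y)$ equals $\min_{Q\in\cQ}(-\log M_{1-1/\alpha}[Q])$ for $\alpha\in(0,\infty)$ and is nonincreasing on $[0,\infty]$. The map $\alpha\mapsto K_\alpha(X;Y)$ is continuous on $(0,\infty]$, and
\begin{equation}
\lim_{\alpha\downarrow0}K_\alpha(X;Y)=\min_{Q\in\cQ}\log\max_{(x,y)\in\cS}\frac1{Q(x,y)}-\log|\cS|\le K_0(X;Y).\label{eq:klimit}
\end{equation}
\end{itemize}
Properties that can fail:
\begin{itemize}[leftmargin=24mm]
\lem{l:kex} Some Markov chain $X-Y-Z$ has $K_2(X;Z)>K_2(X;Y)$. Equality in \eqref{eq:klimit}, and hence continuity at $0$, can fail. So can monotonicity of $K_\alpha$ in $\alpha$, and uniqueness of the minimizer at every $\alpha\in\{0\}\cup[2,\infty]$.
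\end{itemize}
\end{Theorem}

\section{Proofs}\label{s:proofs}

We abbreviate $J_\alpha(X;Y)$ and $K_\alpha(X;Y)$ to $J_\alpha$ and $K_\alpha$, and we begin with the consequences of \eqref{eq:DM}.

\begin{Lemma}\label{l:cont}
For every $w\colon\cS\to(0,\infty)$, the maximum
\begin{equation}
V_t(w)\triangleq\max_{Q\in\cQ}M_t[wQ]
\end{equation}
is attained, and it is positive, nondecreasing, and continuous in $t\in[-\infty,1]$. Hence $J_\alpha=-\log V_{1-\alpha}(1/P)$ is attained, finite, nondecreasing, and continuous in $\alpha\in[0,\infty]$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{p:mean}(iv), $(t,Q)\mapsto M_t[wQ]$ is continuous on the compact metrizable space $[-\infty,1]\times\cQ$, and hence uniformly continuous. Its maximum over $Q$ is therefore attained and continuous in $t$. The uniform $Q$ shows positivity, and Proposition~\ref{p:mean}(i) gives monotonicity.
\end{proof}

\begin{Lemma}\label{l:basic}
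$J_\alpha$ is symmetric and nonnegative, and for $\alpha>0$ it vanishes exactly when $P\in\cQ$. Also, $J_0=0$, $J_{1/2}=-2\log\sigma_1(\mathsf A)$, and $J_1=I(X;Y)$.
\end{Lemma}

\begin{proof}
The first sentence follows from \eqref{eq:J} and the remark after \eqref{eq:DM}. A point mass $Q$ in $\cS$ is a product PMF with $D_0(P\|Q)=0$, and \eqref{eq:chain} with $R=P$ gives $J_1$. Finally, $D_{1/2}(P\|Q)=-2\log(u^{\mathsf T}\mathsf Av)$, where $u=\sqrt{Q_X}$ and $v=\sqrt{Q_Y}$ range over the nonnegative unit vectors. Because $\mathsf A$ has nonnegative entries, the maximum of $u^{\mathsf T}\mathsf Av$ over these equals its maximum over all unit vectors, which is $\sigma_1(\mathsf A)$.
\end{proof}

\begin{Lemma}\label{l:dpi}
$J_\alpha(X;Z)\le J_\alpha(X;Y)$ for every Markov chain $X-Y-Z$.
\end{Lemma}

\begin{proof}
Let $t=1-\alpha$, let $Q$ be optimal for $(X,Y)$, and let $W$ be the channel from $Y$ to $Z$, chosen arbitrarily where $P_Y(y)=0$. Put $Q_Z(z)=\sum_yQ_Y(y)W(z|y)$ and $U=Q(X,Y)/P(X,Y)$. On $\supp(P_{XZ})$,
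\[
M_t[U|X=x,Z=z]\le\E[U|X=x,Z=z]=\sum_{y:(x,y)\in\cS}\frac{Q(x,y)W(z|y)}{P_{XZ}(x,z)}\le\frac{Q_X(x)Q_Z(z)}{P_{XZ}(x,z)}.
\]
Applying $M_t$ and Proposition~\ref{p:mean}(iii) gives $2^{-J_\alpha(X;Y)}=M_t[U]\le M_t[Q_XQ_Z/P_{XZ}]\le2^{-J_\alpha(X;Z)}$.
\end{proof}

\begin{Lemma}\label{l:add}
Independent pairs satisfy \eqref{eq:add}.
\end{Lemma}

\begin{proof}
Let $t=1-\alpha$, and let $A_i=(X_i,Y_i)$ have PMF $P_i$. Every $Q=Q_{X_1X_2}Q_{Y_1Y_2}$ factors as $Q_1(a_1)Q_2(a_2|a_1)$, where $Q_1=Q_{X_1}Q_{Y_1}$ and each $Q_2(\cdot|a_1)=Q_{X_2|X_1=x_1}Q_{Y_2|Y_1=y_1}$ are product PMFs. (Undefined conditionals are chosen arbitrarily.) Then
\begin{align}
M_t\Bigl[\frac Q{P_1P_2}\Bigr]&=M_t\biggl[\frac{Q_1(A_1)}{P_1(A_1)}\,M_t\Bigl[\frac{Q_2(A_2|A_1)}{P_2(A_2)}\Bigm|A_1\Bigr]\biggr]\label{eq:adda}\\
&\le2^{-J_\alpha(X_1;Y_1)}\,2^{-J_\alpha(X_2;Y_2)},\label{eq:addb}
\end{align}
where \eqref{eq:adda} uses Proposition~\ref{p:mean}(iii) and homogeneity; and \eqref{eq:addb} holds because $A_2$ has PMF $P_2$ given $A_1$, so that the inner mean is at most $2^{-J_\alpha(X_2;Y_2)}$. The product of two minimizers achieves equality.
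\end{proof}

\begin{Lemma}\label{l:convex}
For $\alpha\in[\frac12,\infty]$, the map $(Q_X,Q_Y)\mapsto2^{-D_\alpha(P\|Q_XQ_Y)/2}$ is concave. Hence $D_\alpha(P\|Q_XQ_Y)$ is jointly convex, and $\phi_\alpha$ is convex.
\end{Lemma}

\begin{proof}
By \eqref{eq:DM},
\begin{equation}
2^{-D_\alpha(P\|Q_XQ_Y)/2}=M_{2(1-\alpha)}\bigl[\sqrt{Q_XQ_Y/P}\,\bigr].
\end{equation}
The geometric mean $(a,b)\mapsto\sqrt{ab}$ is concave, and $M_{2(1-\alpha)}$ is concave and nondecreasing because $2(1-\alpha)\le1$. So their composition is concave. Applying the convex decreasing function $-2\log$ gives a convex function, and minimizing it over $Q_Y$ preserves convexity.
\end{proof}

We turn to the minimizers and their tilted PMFs.

\begin{Lemma}\label{l:fix}
Let $\alpha>0$. Then $J_\alpha=\min_{Q_X}\phi_\alpha(Q_X)$, with $\phi_\alpha$ as in Theorem~\ref{t:J}. Every minimizer $Q$ equals $P_XP_Y$ if $\alpha=1$ and satisfies \eqref{eq:fix} otherwise, and it has $Q_X\ll P_X$ and $Q_Y\ll P_Y$. If $\alpha\notin\{1,\infty\}$, then $T_Q$ has marginals $Q_X$ and $Q_Y$.
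\end{Lemma}

\begin{proof}
For $\alpha=1$, use \eqref{eq:chain} with $R=P$. Otherwise, Proposition~\ref{p:sibson} gives $\phi_\alpha$. It also gives \eqref{eq:fix}, because $J_\alpha$ is finite and each component of a minimizer is optimal given the other. As $g_{Q_X}$ vanishes wherever $P_Y$ does, $Q_Y\ll P_Y$. For finite $\alpha$, the $Y$-marginal of $T_Q$ is proportional to $g_{Q_X}^\alpha Q_Y^{1-\alpha}$, and thus to $Q_Y$ by \eqref{eq:fix}. The claims about $X$ follow by symmetry.
\end{proof}

\begin{Lemma}\label{l:dual}
Formulas \eqref{eq:var} and \eqref{eq:dual} hold, $(1-\alpha)J_\alpha$ is concave in $\alpha\in(0,\infty)$, and $\psi_\alpha$ is concave for $\alpha\in(1,\infty]$.
\end{Lemma}

\begin{proof}
Only PMFs $R\ll P$ matter in the optimizations, since $D(R\|P)=\infty$ for the others. Let $\alpha\in(0,1)\cup(1,\infty)$. In \eqref{eq:tilt}, take a minimizer $Q$ and $R=T_Q$. The three displayed relative entropies vanish by Lemma~\ref{l:fix}, so
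\begin{equation}
\psi_\alpha(T_Q)=J_\alpha.\label{eq:attain}
\end{equation}
If $\alpha<1$, then \eqref{eq:tilt} with $Q=R_XR_Y$ gives $\psi_\alpha(R)\ge D_\alpha(P\|R_XR_Y)\ge J_\alpha$ for every $R\ll P$. If $\alpha>1$, then \eqref{eq:tilt} gives
\begin{equation}
\psi_\alpha(R)+D(R_X\|Q_X)+D(R_Y\|Q_Y)\le D_\alpha(P\|Q)\qquad\text{whenever }R\ll P\ll Q,\label{eq:weak}
\end{equation}
and choosing a minimizer $Q$ shows that $\psi_\alpha(R)\le J_\alpha$. With \eqref{eq:attain}, this proves \eqref{eq:dual} for finite $\alpha$.

Letting $\alpha\to\infty$ extends \eqref{eq:weak} to $\alpha=\infty$, so $\psi_\infty\le J_\infty$. The function $\psi_\infty$ is continuous on the compact set $\{R\ll P\}$ and so has a maximum. Since $\psi_\infty\ge\psi_\alpha$ for all $\alpha>1$, this maximum is at least $\lim_{\alpha\to\infty}J_\alpha=J_\infty$ (Lemma~\ref{l:cont}). Thus \eqref{eq:dual} holds at $\infty$ too.

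Multiplying \eqref{eq:dual} by $1-\alpha$ gives \eqref{eq:var} for $\alpha\ne1$, and at $\alpha=1$ both sides of \eqref{eq:var} are zero. So $(1-\alpha)J_\alpha$ is a minimum of affine functions of $\alpha$, and is concave. Finally,
\begin{equation}
\psi_\alpha(R)=H(R_X)+H(R_Y)+(\kappa-1)H(R)+\kappa\sum_{x,y}R(x,y)\log P(x,y),\label{eq:psiH}
\end{equation}
which is concave in $R$ when $\kappa\ge1$, that is, when $\alpha\in(1,\infty]$.
\end{proof}

\begin{Lemma}\label{l:unique}
For $\alpha\in(\frac12,\infty]$, there is only one minimizer. For $\alpha\in(1,\infty]$, $\psi_\alpha(R)=J_\alpha$ exactly when $\psi_\alpha(R)=D_\alpha(P\|R_XR_Y)$.
\end{Lemma}

\begin{proof}
Let $\alpha\in(1,\infty]$, and let $R$ be any PMF with $\psi_\alpha(R)=J_\alpha$; one exists by Lemma~\ref{l:dual}. By \eqref{eq:weak}, every minimizer equals $R_XR_Y$. This proves uniqueness, and also that $D_\alpha(P\|R_XR_Y)=\psi_\alpha(R)$. The converse follows from $\psi_\alpha(R)\le J_\alpha\le D_\alpha(P\|R_XR_Y)$, which holds for all $R$. The case $\alpha=1$ is part of Lemma~\ref{l:fix}.

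Let $\alpha\in(\frac12,1)$, and let $Q$ and $Q'$ be minimizers, with midpoint $\bar Q$ as pairs. The geometric mean is concave, and $z\mapsto z^{2(1-\alpha)}$ is increasing and strictly concave. So, pointwise,
\[
\bar Q^{1-\alpha}\ge\Bigl(\frac{\sqrt Q+\sqrt{Q'}}2\Bigr)^{2(1-\alpha)}\ge\frac{Q^{1-\alpha}+Q'^{\,1-\alpha}}2,
\]
and the last inequality is strict wherever $Q\ne Q'$. Both $Q$ and $Q'$ maximize $\sum P^\alpha Q^{1-\alpha}$ over $\cQ$, so they agree on $\cS$. Hence $T_Q=T_{Q'}$, and taking marginals gives $Q=Q'$ by Lemma~\ref{l:fix}.
\end{proof}

\begin{Lemma}\label{l:self}
When $X=Y$ almost surely, \eqref{eq:self} holds.
\end{Lemma}

\begin{proof}
Lemma~\ref{l:basic} covers $\alpha\in\{0,1\}$. For the other orders we use \eqref{eq:dual}. Every $R\ll P$ is supported on the diagonal, so \eqref{eq:psiH} reads
\[
\psi_\alpha(R)=(\kappa+1)H(R)+\kappa\sum R\log P.
\]
If $\alpha\le\frac12$, then $-1\le\kappa<0$, and a point mass at a mode of $P$ minimizes both terms. The minimum is $-\kappa H_\infty(X)$. If $\alpha>\frac12$, let $\gamma=\kappa/(\kappa+1)$, which is the order of the entropy in \eqref{eq:self}, and let $P_\gamma$ be the PMF proportional to $P^\gamma$. Then $\psi_\alpha(R)=H_\gamma(X)-(\kappa+1)D(R\|P_\gamma)$. Since $\kappa+1$ has the sign of $\alpha-1$, the optimum in \eqref{eq:dual} is $H_\gamma(X)$.
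\end{proof}

\begin{Lemma}\label{l:card}
$J_\alpha\le\log|\cX|$. For $|\cX|\ge2$, equality holds exactly when $\alpha\ge\frac12$, $X$ is uniform, and $H(X|Y)=0$.
\end{Lemma}

\begin{proof}
If $R$ maximizes $\psi_\infty$, then by Lemmas~\ref{l:cont} and~\ref{l:dual},
\[
J_\alpha\le J_\infty=I(R)-D(R\|P)\le\log|\cX|.
\]
Equality forces $R=P$ and $I(X;Y)=\log|\cX|$, so $X$ is uniform and $H(X|Y)=0$. Under these two conditions, $X-Y-X$ and $X-X-Y$ are both Markov chains, so $J_\alpha(X;Y)=J_\alpha(X;X)$ by Lemma~\ref{l:dpi}. By \eqref{eq:self}, this is $\log|\cX|$ for $\alpha\ge\frac12$ and $\frac\alpha{1-\alpha}\log|\cX|$ for $\alpha<\frac12$.
\end{proof}

\begin{Lemma}\label{l:concave}
For $\alpha\in[1,\infty]$ and fixed $P_{Y|X}$, the map $P_X\mapsto J_\alpha$ is concave.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:cont}, it suffices to treat $\alpha\in(1,\infty)$. Then $\kappa>0$, and Proposition~\ref{p:sibson}, with $X$ and $Y$ exchanged, exhibits $J_\alpha$ as a minimum of concave functions of $P_X$:
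\[
J_\alpha=\min_{Q_Y}\kappa\log\sum_xP_X(x)\Bigl[\sum_yP(y|x)^\alpha Q_Y(y)^{1-\alpha}\Bigr]^{1/\alpha}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{l:gallager}
Formula \eqref{eq:gallager} holds for $\alpha\in(0,1)\cup(1,\infty)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:fix}, $J_\alpha=\min_{Q_X\ll P_X}\phi_\alpha(Q_X)$, so we work with PMFs on $\supp(P_X)$. If $\alpha>1$, we discard those that have a zero there, as they give the value $+\infty$ both here and in \eqref{eq:gallager}. On the remaining PMFs, the equivalent relations
\[
R_X=c^{-1}P_X^\alpha Q_X^{1-\alpha},\qquad Q_X=c^{1-\kappa}P_X^\kappa R_X^{1-\kappa},
\]
with $c>0$ determined by normalization, define a bijection $Q_X\leftrightarrow R_X$. Summing the second relation gives $\log c=D_\kappa(P_X\|R_X)$. Inserting the first in \eqref{eq:phi} gives $(\alpha-1)\phi_\alpha(Q_X)=\log c-\alpha E_0(\frac{1-\alpha}\alpha,R_X)$.
\end{proof}

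\begin{Lemma}\label{l:ex}
Let $X=Y$ be a uniform bit. There are at least two minimizers for $\alpha\le\frac12$, joint convexity fails for $\alpha<\frac12$, and $\phi_\alpha$ is not convex for $0<\alpha<\frac12$.
\end{Lemma}

\begin{proof}
The point masses at $(0,0)$ and $(1,1)$ both give $D_\alpha(P\|Q)=\frac\alpha{1-\alpha}$, which is $J_\alpha$ by \eqref{eq:self}. Their midpoint is the uniform pair, where $D_\alpha(P\|Q)=1$; this is larger if $\alpha<\frac12$. By \eqref{eq:phi}, $\phi_\alpha$ takes the same three values at the corresponding PMFs $Q_X$.
\end{proof}

This completes the proof of Theorem~\ref{t:J}. The last three lemmas prove Theorem~\ref{t:K}.

\begin{Lemma}\label{l:ktransfer}
The general properties and the special cases in the first two items of Theorem~\ref{t:K} hold.
\end{Lemma}

\begin{proof}
Let $\alpha\in(0,\infty)$. Passing from $P$ to $\widetilde P$ preserves independence of two pairs, and $\widetilde P\in\cQ$ exactly when $P\in\cQ$. So the first item and the value of $K_1$ follow from Proposition~\ref{p:escort} and Theorem~\ref{t:J} at order $1/\alpha$. For $\alpha=2$, the matrix with entries $\widetilde P(x,y)^{1/2}$ is $2^{H_2(X,Y)/2}\,\mathsf B$, so Lemma~\ref{l:basic} gives \eqref{eq:ktwo}. If $X=Y$ almost surely, the definition of the R\'enyi entropy gives
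\begin{align*}
H_{1/(2-\alpha)}(\widetilde X)&=2H_{\alpha/(2-\alpha)}(X)-H_\alpha(X)\qquad(\alpha<2),\\
H_\infty(\widetilde X)&=\alpha H_\infty(X)-(\alpha-1)H_\alpha(X),
\end{align*}
which turn \eqref{eq:self} at order $1/\alpha$ into \eqref{eq:kself}.

For $\alpha=0$, $\Delta_0(P\|Q)$ is finite only if $P_XP_Y\ll Q$. So $Q=P_XP_Y$ is optimal, which proves \eqref{eq:kzero}. That expression is symmetric and additive, and it equals $H_0(X)$ when $X=Y$. It lies in $[0,\log|\cX|]$ because $|\supp(P_Y)|\le|\cS|\le|\supp(P_XP_Y)|$.

For $\alpha=\infty$, $\Delta_\infty(P\|Q)$ is nonnegative and vanishes when $Q$ is a point mass at a mode of $P$. So $K_\infty=0$, and the other claims are trivial.
\end{proof}

\begin{Lemma}\label{l:korder}
The sum $K_\alpha+H_\alpha(X,Y)$ equals $\min_{Q\in\cQ}(-\log M_{1-1/\alpha}[Q])$ on $(0,\infty]$ and is nonincreasing on $[0,\infty]$. Moreover, $K_\alpha$ is continuous on $(0,\infty]$, and \eqref{eq:klimit} holds.
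\end{Lemma}

\begin{proof}
By Lemma~\ref{l:cont} with $w=1$, the function $L(\alpha)\triangleq-\log V_{1-1/\alpha}(1)$ is continuous and nonincreasing on $[0,\infty]$. It equals $K_\alpha+H_\alpha(X,Y)$ on $(0,\infty)$ by \eqref{eq:escort}. It does so at $\infty$ as well, because $V_1(1)=\max_Q\sum PQ=\max P$ and $K_\infty=0$. At zero, taking $Q$ uniform on $\supp(P_XP_Y)$ gives
\[
L(0)=\min_{Q\in\cQ}\log\max_{\cS}\frac1Q\le\log|\supp(P_XP_Y)|=K_0+H_0(X,Y).
\]
All claims now follow from the continuity of $H_\alpha(X,Y)$ in $\alpha$.
\end{proof}

\begin{Lemma}\label{l:kex}
Each failure listed in the last item of Theorem~\ref{t:K} occurs.
\end{Lemma}

\begin{proof}
For data processing, let $Y$ have PMF $(\frac12,\frac14,\frac14)$ on $\{1,2,3\}$, and let $X=Z$ be the indicator of $Y\ne1$. By \eqref{eq:ktwo}, $2^{K_2}$ is the trace of $\mathsf B\mathsf B^{\mathsf T}$ divided by its largest eigenvalue. This matrix is $\operatorname{diag}(\frac14,\frac18)$ for $(X,Y)$ and $\operatorname{diag}(\frac14,\frac14)$ for $(X,Z)$. So $K_2(X;Y)=\log\frac32<1=K_2(X;Z)$.

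For \eqref{eq:klimit}, let $\cS=\{(1,1),(2,2),(3,1)\}$, so that $K_0=1$. The product of $Q_X=(\frac27,\frac37,\frac27)$ and $Q_Y=(\frac35,\frac25)$ equals $\frac6{35}$ on $\cS$, so the limit is at most $\log\frac{35}{18}<1$.

For monotonicity, any $P\notin\cQ$ of full support has $K_0=K_\infty=0<K_1$.

For uniqueness, let $X=Y$ be a uniform bit. At $\alpha=0$, every $Q\in\cQ$ of full support is optimal. At $\alpha\in[2,\infty)$, we have $\widetilde P=P$, so Proposition~\ref{p:escort} and Lemma~\ref{l:ex} give two minimizers. At $\alpha=\infty$, the point masses at both modes are optimal.
\end{proof}

\end{document}
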